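\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gM}{\mathfrak M}
\newcommand{\cX}{\mathcal X}
\newcommand{\Teich}{\operatorname{\sf Teich}}
\newcommand{\Mon}{\operatorname{\sf Mon}}
\newcommand{\Diff}{\operatorname{\sf Diff}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

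\begin{document}

\begin{center}
{\LARGE\bf Poincar\'e series and the monodromy group\\[2mm]
of a hyperk\"ahler manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\small\hspace{0.03\linewidth}
\begin{minipage}[t]{0.9\linewidth}
{\bf Abstract}\\
{\bf A marking} of a hyperk\"ahler manifold is an isometry of its second
cohomology with a fixed lattice. For a given diffeomorphism type, the moduli
space of marked manifolds has finitely many components, and so the monodromy
group has finite index in the orthogonal group. The known proofs rest on the
Baily--Borel compactification and Borel's extension theorem, or on the extension
of period maps across a normal crossing boundary. We give a proof which needs
neither. To each component we attach a pluricanonical form, by summing
normalized volume forms over markings. Liouville's theorem confines these forms
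to a finite-dimensional space, which has room for only finitely many of them.
We deduce the theorems of Verbitsky's erratum on the mapping class group, the
monodromy group and the Torelli group, for all values of $b_2$.
\end{minipage}}

\tableofcontents

\bigskip

All hyperk\"ahler manifolds below are compact and irreducible holomorphically
symplectic. We fix a smooth manifold $M$ of dimension $4n$ which carries such a
complex structure, and write $b=b_2(M)$.

\section{Mapping class group and monodromy}

Let $\Gamma=\Diff(M)/\Diff_0(M)$ be {\bf the mapping class group}, and let $\Phi$
be its action on $\Lambda=H^2(M,\Z)$. {\bf The Torelli group} is $K=\ker\Phi$.
The group $\Gamma$ acts on {\bf the Teichm\"uller space} $\Teich$ of complex
structures of hyperk\"ahler type on $M$ modulo isotopy. We write $\Teich^I$ for
the connected component of a point $I$. Its stabilizer $\Mon_I\subset\Gamma$ is
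{\bf the monodromy group}.

The lattice $\Lambda$ carries the Bogomolov--Beauville--Fujiki form $q$, which is
primitive of signature $(3,b-3)$. For every polynomial $P$ in the Pontryagin
classes with $P\in H^{4j}(M,\R)$ one has {\bf the Fujiki relation}
\begin{equation}\label{fujiki}
\int_M P\,\alpha^{2n-2j}=c(P)\,q(\alpha)^{n-j},\qquad \alpha\in H^2(M,\C),
\end{equation}
with a constant $c(P)$ (\cite[Theorem 4.12]{F}, \cite[1.11]{H1}). Here $c(1)>0$.
Also $c(p_1)<0$, because $p_1=-2c_2$ and the integral of $c_2$ against a power of
a K\"ahler class is a positive multiple of the squared $L^2$-norm of the curvature
of the Ricci-flat metric. Hence $q(\alpha)$ is a positive multiple of
$-\int\alpha^{2n}/\int p_1\alpha^{2n-2}$. It follows that $q$, and then also the
orientation, depend only on the smooth manifold $M$ (compare \cite{H2}).
In particular, $\Phi(\Gamma)\subset O(\Lambda)$.

Kreck and Su \cite{KS} discovered that $K$ can be infinite, contrary to a claim in
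\cite{V1}. Verbitsky then established the following corrected statement
(\cite[Theorems 1.1, 2.6 and 3.1]{V2}).

\begin{theorem}\label{main}
Let $I\in\Teich$.
\begin{description}
\item[(i)] The subgroup $\Phi(\Mon_I)$, and therefore also $\Phi(\Gamma)$, has
finite index in $O(\Lambda)$.
\item[(ii)] The components of $\Teich$ fall into finitely many $K$-orbits, and
$\Teich/K$ has finitely many components.
\item[(iii)] The stabilizer $K\cap\Mon_I$ of the component $\Teich^I$ is finite
and fixes $\Teich^I$ pointwise. In particular, an element of $K$ which fixes $I$
fixes all of $\Teich^I$.
\end{description}
\end{theorem}

The difficulty is in (i) and (ii). Huybrechts \cite{H2} showed that the components
of the marked moduli space form finitely many $O(\Lambda)$-orbits, and noted that
his argument does not bound the orbits themselves. All the later proofs that we
know bound them by controlling a period map at infinity; they are discussed in
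Section \ref{comparison}. Here we keep Huybrechts' starting point and add only
two elementary estimates, Lemmas \ref{series} and \ref{liouville}.

\section{Components of the marked moduli space}

\begin{definition}
{\bf The marked moduli space} $\gM$ is the set of isomorphism classes of pairs
$(X,\phi)$, where $X$ is a hyperk\"ahler manifold diffeomorphic to $M$ and
$\phi\colon H^2(X,\Z)\to\Lambda$ is an isometry. {\bf The period} of $(X,\phi)$ is
the line $\phi(H^{2,0}(X))\subset\Lambda_\C$.
\end{definition}

The bases of Kuranishi families are charts of a non-Hausdorff complex manifold
structure on $\gM$ (\cite[Section 4]{H3}). The group $O(\Lambda)$ acts on $\gM$ by
changing the marking. Recall that a K\"ahler deformation of a hyperk\"ahler
manifold is hyperk\"ahler \cite{Be}. We use three theorems, as does \cite{H2}.

\begin{description}
\item[Surjectivity] (\cite[Theorem 8.1]{H1}). If $\sigma\in\Lambda_\C$ satisfies
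$q(\sigma)=0$ and $q(\sigma,\bar\sigma)>0$, then each component of $\gM$ has a
point with period $\C\sigma$.
\item[Projectivity] (\cite[Theorem 3.11 and Erratum]{H1}). A hyperk\"ahler manifold
with an integral $(1,1)$-class of positive square is projective.
\item[Boundedness] (Matsusaka \cite{M}). For each polynomial $\chi$ there is an
$r>0$ such that $L^r$ is very ample whenever $L$ is an ample line bundle with
Hilbert polynomial $\chi$ on a projective manifold.
\end{description}

Fix a primitive $h\in\Lambda$ with $q(h)>0$. Its orthogonal complement
$T\subset\Lambda_\R$ has signature $(2,b-3)$. Put
\[
G=\{g\in O(\Lambda)\mid gh=h\},\qquad
Q=\{\sigma\in T_\C\mid q(\sigma)=0,\ q(\sigma,\bar\sigma)=1\}.
\]
Choose $\sigma_0\in Q$ with $\sigma_0^\perp\cap\Lambda=\Z h$. Since each vector of
$\Lambda\setminus\Z h$ has non-zero projection to $T$, it is enough to take
$\Re\sigma_0$ outside countably many hyperplanes of $T$. Finally, put
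\[
\ell(\sigma)=q(\sigma,\bar\sigma_0),\qquad
Q^+=\{\sigma\in Q\mid |q(\sigma,\bar\sigma_0)|>|q(\sigma,\sigma_0)|\}.
\]

\begin{theorem}\label{finite}
The space $\gM$ has finitely many connected components.
\end{theorem}

\step{Proof. Step 1:} Suppose that there are infinitely many. We first find
representatives of infinitely many of them in one algebraic family.

Each component contains a pair $(X,\phi)$ with period $\C\sigma_0$. The Picard
group of $X$ is generated by $\phi^{-1}(h)$. By the projectivity criterion, either
this class or its negative is ample. Changing $\phi$ to $-\phi$ when necessary,
we get pairs $(X_i,\phi_i)$, $i=1,2,\dots$, in distinct components $\gM_i$, with
period $\C\sigma_0$ and with $L_i=\phi_i^{-1}(h)$ ample.

By Riemann--Roch and \eqref{fujiki}, the Hilbert polynomial of $L_i$ depends only
on $q(h)$. By boundedness and Kodaira vanishing, the bundles $L_i^r$, for a
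fixed $r$, embed the $X_i$ as points of one Hilbert scheme. The locus of smooth
subschemes in it is a finite union of smooth connected varieties. After passing
to a subsequence, we have a smooth projective family $\cX\to B$ over a smooth
connected variety, and points $t_i\in B$ with
$(X_{t_i},\mathcal O(1))\cong(X_i,L_i^r)$. All fibres $X_t$ are hyperk\"ahler and
diffeomorphic to $M$.

\step{Step 2:} We attach to $\gM_i$ a section $s_i$ of $K_{\cX/B}^{\otimes k}$,
where $k$ is given by Lemma \ref{series} below.

On a fibre $X_t$ choose a holomorphic symplectic form $\sigma$ with
$q(\sigma,\bar\sigma)=1$. It is unique up to a factor of modulus one. Let
$|\cdot|_t$ be the norm on the line $H^0(X_t,K_{X_t}^{\otimes k})$ in which
$(\sigma^n)^{\otimes k}$ has length one. Applying \eqref{fujiki} to
$\sigma+\bar\sigma$ shows that $\int_{X_t}\sigma^n\bar\sigma^n$ is independent of
$t$. Hence $\int_{X_t}|s|^{2/k}$ is a fixed multiple of $|s|_t^{2/k}$.

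The markings $\phi$ of $X_t$ with $\phi(c_1(\mathcal O(1)))=rh$ exist by parallel
transport. They form a $G$-torsor, and they satisfy $\phi(\sigma)\in Q$. Call such
a marking {\bf admissible} if $\phi(\sigma)\in Q^+$. It then singles out a
symplectic form $\sigma_\phi=\sigma/\ell(\phi(\sigma))$, which does not depend on
the choice of $\sigma$. Define {\bf the Poincar\'e series}
\begin{equation}\label{poincare}
s_i\big|_{X_t}=\sum_{\substack{\phi\ \text{admissible}\\ (X_t,\phi)\in\gM_i}}
(\sigma_\phi^n)^{\otimes k}.
\end{equation}
The term indexed by $\phi$ has norm $|\ell(\phi(\sigma))|^{-nk}$, and each marking
occurs in at most one of the series. So Lemma \ref{series} (i) gives absolute
convergence and the bound
\begin{equation}\label{upper}
\sum_i|s_i|_t\leqslant A\qquad\text{for all }t\in B.
\end{equation}

Over a ball in $B$, identify the markings of different fibres by parallel
transport. The component of $(X_t,\phi)$ does not vary with $t$. Neither does
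admissibility, since $Q^+$ is open and closed in $Q$. The form $\sigma_\phi$
depends holomorphically on $t$, since $\ell$ is complex linear. Thus
\eqref{poincare} is locally a series of holomorphic sections with uniformly
bounded partial sums, and $s_i$ is holomorphic by Montel's theorem.

On the fibre $X_{t_i}=X_i$ we can choose $\sigma$ with $\phi_i(\sigma)=\sigma_0$.
Applying Lemma \ref{series} (ii) to the set $S=\{g\in G\mid g\gM_i=\gM_i\}$, we get
\begin{equation}\label{lower}
|s_i|_{t_i}\geqslant 1/2 .
\end{equation}

\step{Step 3:} By Lemma \ref{liouville} below, the holomorphic sections $s$ with
$\sup_t|s|_t<\infty$ form a finite-dimensional space. In this space pointwise
convergence implies convergence in the norm $\sup_t|s|_t$. By \eqref{upper}, the
$s_i$ belong to it and tend to zero pointwise. This contradicts \eqref{lower}.
\done

The first of the two lemmas is a count of integer matrices.

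\begin{lemma}\label{series}
The set $Q^+$ is open and closed in $Q$, and $|\ell|\geqslant1$ on $Q^+$.
Moreover, there are a constant $A$ and a positive multiple $m=nk$ of $n$ such that
\begin{description}
\item[(i)] $\displaystyle\sum_{g\in G,\ g\sigma\in Q^+}|\ell(g\sigma)|^{-m}\leqslant A$
\ for every $\sigma\in Q$;
\item[(ii)] $\displaystyle\Big|\sum_{g\in S,\ g\sigma_0\in Q^+}\ell(g\sigma_0)^{-m}\Big|\geqslant\frac12$
\ for every subset $S\subset G$ containing $1$.
\end{description}
\end{lemma}

\step{Proof. Step 1:} Each $\tau\in Q$ defines a Euclidean norm on $T$, by
reversing the sign of $q$ on the orthogonal complement of
$\langle\Re\tau,\Im\tau\rangle$. Explicitly,
\[
\|v\|_\tau^2=4|q(v,\tau)|^2-q(v).
\]
Extend it to a Hermitian norm on $T_\C$; then
$|q(v,w)|\leqslant\|v\|_\tau\|w\|_\tau$. For $\sigma\in Q$ write
$\sigma=a\tau+a'\bar\tau+u$, where $a=q(\sigma,\bar\tau)$, $a'=q(\sigma,\tau)$, and
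$u$ is orthogonal to $\tau$ and $\bar\tau$. The equations of $Q$ give
\[
|a|^2+|a'|^2=1+\|u\|_\tau^2,\qquad 2|aa'|=|q(u)|\leqslant\|u\|_\tau^2,
\]
so $(|a|-|a'|)^2\geqslant1$. Taking $\tau=\sigma_0$, we see that $Q^+$ is open and
closed and that $|\ell|\geqslant 1$ on it. Equality forces $a'=0$ and $u=0$, that
is, $\sigma\in\C\sigma_0$.

If $|a|>|a'|$, then
$\|\sigma\|_\tau^2=|a|^2+|a'|^2+\|u\|_\tau^2\leqslant4|a|^2$. Therefore
\[
\|v\|_\sigma^2\leqslant(4\|\sigma\|_\tau^2+1)\|v\|_\tau^2
\leqslant 25|a|^2\|v\|_\tau^2\qquad(v\in T).
\]
The numbers $|a|$ and $|a'|$ are symmetric in $\sigma$ and $\tau$. So for
$\sigma\in Q^+$ each of the norms $\|\cdot\|_\sigma$, $\|\cdot\|_{\sigma_0}$ is at
most $5|\ell(\sigma)|$ times the other.

\step{Step 2:} Fix $\sigma\in Q$ and $R\geqslant1$. Let $G_R$ be the set of $g\in G$
with $g\sigma\in Q^+$ and $|\ell(g\sigma)|\leqslant R$. If $g,g_1\in G_R$, then
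$gg_1^{-1}$ is an isometry from $\|\cdot\|_{g_1\sigma}$ to $\|\cdot\|_{g\sigma}$.
By Step 1, its operator norm for $\|\cdot\|_{\sigma_0}$ is at most $25R^2$. It also
fixes $h$. In a fixed basis of $\Lambda$ it is thus an integer matrix with
entries $O(R^2)$, and so
\[
\#G_R\leqslant CR^{2b^2},\qquad\text{with $C$ independent of $\sigma$ and $R$.}
\]
Summing over the ranges $2^j\leqslant|\ell|<2^{j+1}$ proves (i) for every $m>2b^2$.

\step{Step 3:} The elements $g\in G$ with $g\sigma_0\in\C\sigma_0$ form a group.
It is finite by Step 2, and $g\mapsto\ell(g\sigma_0)$ is a character of it. If $m$
is divisible by its order, each of its elements lying in $S$ contributes $1$ to
the sum in (ii), and the identity is one of them. All other terms have
$|\ell(g\sigma_0)|>1$. By (i) and dominated convergence, the sum of their absolute
values is less than $1/2$ for large $m$, uniformly in $S$. A sufficiently large
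and divisible $m$ therefore satisfies (ii).
\done

The second lemma is a form of Liouville's theorem. It involves no Hodge theory.

\begin{lemma}\label{liouville}
Let $\cX\to B$ be a smooth projective family with connected fibres over a smooth
connected algebraic variety, and let $k\geqslant1$. The holomorphic sections $s$ of
$K_{\cX/B}^{\otimes k}$ with $\sup_{t\in B}\int_{X_t}|s|^{2/k}<\infty$ form a
finite-dimensional space $V$.
\end{lemma}

\step{Proof. Step 1:} We bound $s$ in algebraic coordinates. Let $e=\dim B$, and
let $d$ be the dimension of the fibres. Restriction to a dense Zariski open subset
of $B$ is injective on $V$, so we may assume that there is an \'etale morphism
$z\colon B\to\C^e$. Complete $z$ to a transcendence basis $y=(z,w)$ of the function
field of $\cX$. There are a dense Zariski open set $U\subset\cX$ and a polynomial
$F\neq0$ for which
\[
y\colon U\longrightarrow\C^{e+d}\setminus\{F=0\}
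\]
is a finite unramified covering. Let $\nu$ be its degree. On $U$ we write
$s=f\cdot(dw_1\wedge\dots\wedge dw_d)^{\otimes k}$, with $f$ holomorphic.

Let $\delta(y)$ be the minimum of $1$ and the distance from $y$ to $\{F=0\}$. Take
$x\in U$ over $y=(z,w)$. The $d$-dimensional ball $\{z\}\times\{w'\mid|w'-w|<\delta(y)\}$
lifts to $U$ through $x$. The lift lies in a single fibre $X_t$, because it is
connected and the map $z\colon B\to\C^e$ has finite fibres. The mean value
inequality for the plurisubharmonic function $|f|^{2/k}$ on this ball gives
\[
|f(x)|^{2/k}\,\delta(y)^{2d}\leqslant C\int_{X_t}|s|^{2/k}.
\]
Bounding the gradient of $F$ on the unit ball around $y$ gives
$|F(y)|\leqslant C'\delta(y)(1+|y|)^{\deg F}$. Together these yield
\[
|F(y)^{dk}f(x)|\leqslant C_s\,(1+|y|)^{dk\deg F}.
\]

\step{Step 2:} Let $N(s)(y)$ be the product of the numbers $F(y)^{dk}f(x)$ over
the $\nu$ points $x$ above $y$. By Step 1 and the theorems of Riemann and
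Liouville, $N(s)$ belongs to the space $W$ of polynomials of degree at most
$\nu dk\deg F$. If $s\neq0$, then $N(s)\neq0$, because $U$ is connected and so the
zero set of $f$ is nowhere dense. Each value $N(s)(y)$ with $F(y)\neq0$ is a
product of $\nu$ linear forms in $s$. Hence, on any finite-dimensional subspace of
$V$, the map $N$ is given by $\dim W$ homogeneous polynomials of degree $\nu$ with
no common zero except the origin. Such a subspace has dimension at most $\dim W$.
\done

\section{The action on the Teichm\"uller space}

Parts (i) and (ii) of Theorem \ref{main} are formal consequences of Theorem
\ref{finite}. For part (iii), and only there, we use the global Torelli theorem,
as is done in \cite{V2}. The following case is enough.

\begin{description}
\item[Global Torelli] (\cite{V1}; see \cite{L} for a proof independent of
\cite{V2}). Suppose that $J,J'$ lie in one component of $\Teich$ and have the same
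period. If $(M,J)$ has no non-zero integral $(1,1)$-class, then $J=J'$ in $\Teich$.
\end{description}

\step{Proof of Theorem \ref{main}. Step 1:} Consider the map
$\mu\colon\Teich\to\gM$ sending $J$ to $((M,J),\mathrm{id})$. It is continuous by
Kuranishi's theorem. By the definition of $\gM$, for $g\in O(\Lambda)$ we have
\begin{equation}\label{orbits}
g\mu(J)=\mu(J')\quad\Longleftrightarrow\quad
J'=\gamma J\ \text{ for some $\gamma\in\Gamma$ with $\Phi(\gamma)=g$.}
\end{equation}
Suppose that a Kuranishi ball in $\gM$ contains $\mu(J)$. A smooth trivialization
of the family over this ball, starting from the fibre $(M,J)$, gives a continuous
section of $\mu$ through $J$. So the connected set $\gM^I:=\mu(\Teich^I)$ is open
and closed, that is, it is a component of $\gM$.

By \eqref{orbits} with $g=1$, two components of $\Teich$ with the same image in
$\gM$ lie in one $K$-orbit. Thus Theorem \ref{finite} gives (ii). It also shows
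that the stabilizer of $\gM^I$ has finite index in $O(\Lambda)$. If $g$ belongs to
this stabilizer, then $g\mu(I)=\mu(J')$ for some $J'\in\Teich^I$, and
$g\in\Phi(\Mon_I)$ by \eqref{orbits}. This proves (i).

\step{Step 2:} Let $J\in\Teich^I$. Choose a K\"ahler class on $(M,J)$ which is
orthogonal to no non-zero integral $(1,1)$-class, and let $\rho$ be the
hyperk\"ahler metric in this class. The K\"ahler classes of the complex structures
in the twistor sphere of $\rho$ span a positive $3$-space, to which no non-zero
vector of $\Lambda$ is orthogonal. Each such vector is therefore of type $(1,1)$
for just two points of the sphere. Hence the sphere contains a complex structure
$J'\in\Teich^I$ without non-zero integral $(1,1)$-classes.

Let $\gamma\in K\cap\Mon_I$. By the global Torelli theorem $\gamma$ fixes $J'$, so
it is represented by a holomorphic automorphism $f$ of $(M,J')$. Since $f$ acts
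trivially on $H^2(M,\R)$, uniqueness of the Ricci-flat metric in a K\"ahler class
shows that $f$ is an isometry of $\rho$. It then fixes every harmonic $2$-form, in
particular the K\"ahler form of $(\rho,J)$. So $f$ preserves $J$, and $\gamma J=J$.

We have also shown that $K\cap\Mon_I$ lies in the image of the isometry group of
$\rho$ in $\Gamma$. The isometry group is a compact Lie group, so this image is
finite. This proves (iii).
\done

\begin{corollary}
The set of components of $\Teich$ is finite if and only if $K$ is finite.
\end{corollary}

\noindent{\bf Proof:} By Theorem \ref{main}, $K$ acts on this set with finitely
many orbits and with finite stabilizers.
\done

\section{Earlier proofs}\label{comparison}

The proof in \cite{V2} starts from Sullivan's description of the mapping class
group \cite{Su}. It treats each polarization using the Baily--Borel
compactification \cite{BB} and Borel's extension theorem \cite{Bo}. It then passes
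to the whole of $O(\Lambda)$ by Moore's ergodicity theorem and the finiteness of
covolume of arithmetic groups. This last step, \cite[Lemma 2.7]{V2}, is stated
for $b\geqslant5$.

The closest earlier argument, and the shortest we know, is due to Bakker and Lehn
(\cite{BL}, Step 1 of the proof of Theorem 8.2, and the remark there on the smooth
case). They show that the fibre over a very general period of Picard rank one is
finite, and conclude by surjectivity of the period map. The fibre is finite
because the polarized period map is algebraic, again by \cite{BB} and \cite{Bo};
see also \cite{H4}. As Huybrechts points out in \cite{H4}, following Szendr\H oi
\cite{Sz}, one can use Griffiths' extension theorem \cite{G} instead. That route
needs a normal crossing compactification of the base, and hence resolution of
singularities, together with a study of the local monodromy at the boundary.

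Step 1 of our proof of Theorem \ref{finite} comes from \cite{H2} and is common to
these arguments. What is new is the series \eqref{poincare}, indexed by the
components of $\gM$, which replaces the study of the period map. We never form an
arithmetic quotient, compactify anything, or extend a period map. Beyond that
common first step, the finiteness of components costs only a count of integer
matrices, the mean value inequality and Liouville's theorem. The finite index of
$\Phi(\Gamma)$, previously taken from Sullivan's theory, is a consequence.

The tools themselves are classical. Lemma \ref{series} is the usual convergence
and peaking property of Poincar\'e series. The idea of bounding the number of
sheets of a covering by the dimension of a space of sections appears in Napier
and Ramachandran's proof of Nori's weak Lefschetz theorem \cite{NR}. Lemma
\ref{liouville} is a variant of the finite-dimensionality of spaces of
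$L^{2/k}$ pluricanonical forms, studied by Sakai \cite{Sa}. The deformation
invariance of cohomologically trivial automorphisms, which underlies part (iii),
is in \cite[Theorem 2.1]{HT}, and the use of twistor families for it is in \cite{L}.

{\small
\begin{thebibliography}{BB}

\bibitem[BB]{BB} W. Baily, A. Borel, {\em Compactification of arithmetic quotients
of bounded symmetric domains}, Ann. of Math. 84 (1966), 442--528.

\bibitem[BL]{BL} B. Bakker, C. Lehn, {\em The global moduli theory of symplectic
varieties}, J. Reine Angew. Math. 790 (2022); arXiv:1812.09748.

\bibitem[Be]{Be} A. Beauville, {\em Vari\'et\'es k\"ahleriennes dont la premi\`ere
classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[Bo]{Bo} A. Borel, {\em Some metric properties of arithmetic quotients of
symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972), 543--560.

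\bibitem[F]{F} A. Fujiki, {\em On the de Rham cohomology group of a compact K\"ahler
symplectic manifold}, Adv. Stud. Pure Math. 10 (1987), 105--165.

\bibitem[G]{G} P. Griffiths, {\em Periods of integrals on algebraic manifolds, III},
Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem[HT]{HT} B. Hassett, Yu. Tschinkel, {\em Hodge theory and Lagrangian planes
on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013), 33--56.

\bibitem[H1]{H1} D. Huybrechts, {\em Compact hyperk\"ahler manifolds: basic results},
Invent. Math. 135 (1999), 63--113; Erratum, 152 (2003), 209--212.

\bibitem[H2]{H2} D. Huybrechts, {\em Finiteness results for compact hyperk\"ahler
manifolds}, J. Reine Angew. Math. 558 (2003), 15--22.

\bibitem[H3]{H3} D. Huybrechts, {\em A global Torelli theorem for hyperk\"ahler
manifolds (after M. Verbitsky)}, S\'eminaire Bourbaki, Exp. 1040, Ast\'erisque 348 (2012).

\bibitem[H4]{H4} D. Huybrechts, {\em Finiteness of polarized K3 surfaces and
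hyperk\"ahler manifolds}, Ann. H. Lebesgue 1 (2018); arXiv:1801.07040.

\bibitem[KS]{KS} M. Kreck, Y. Su, {\em Finiteness and infiniteness results for
Torelli groups of (hyper-)K\"ahler manifolds}, arXiv:1907.05693.

\bibitem[L]{L} E. Looijenga, {\em Teichm\"uller spaces and Torelli theorems for
hyperk\"ahler manifolds}, Math. Z. 298 (2021); arXiv:1912.02550.

\bibitem[M]{M} T. Matsusaka, {\em Polarized varieties with a given Hilbert
polynomial}, Amer. J. Math. 94 (1972), 1027--1077.

\bibitem[NR]{NR} T. Napier, M. Ramachandran, {\em The $L^2$ $\bar\partial$-method,
weak Lefschetz theorems, and the topology of K\"ahler manifolds},
J. Amer. Math. Soc. 11 (1998), 375--396.

\bibitem[Sa]{Sa} F. Sakai, {\em Kodaira dimensions of complements of divisors}, in:
Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 239--257.

\bibitem[Su]{Su} D. Sullivan, {\em Infinitesimal computations in topology},
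Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem[Sz]{Sz} B. Szendr\H oi, {\em Some finiteness results for Calabi--Yau
threefolds}, J. London Math. Soc. 60 (1999), 689--699.

\bibitem[V1]{V1} M. Verbitsky, {\em Mapping class group and a global Torelli theorem
for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013), 2929--2986.

\bibitem[V2]{V2} M. Verbitsky, {\em Mapping class group and a global Torelli theorem
for hyperk\"ahler manifolds: an erratum}, arXiv:1908.11772.

\end{thebibliography}
}

\end{document}
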